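\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cd}{\mathcal D}
\newcommand{\ct}{\mathcal T}
\newcommand{\cs}{\mathcal S}
\newcommand{\cz}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Se}{\mathbb S}
\newcommand{\m}{\mathfrak m}
\newcommand{\sCM}{\underline{\mathsf{CM}}}
\newcommand{\MF}{\mathsf{MF}}
\newcommand{\Db}{\mathsf D^{\rm b}}
\newcommand{\Dfd}{\mathsf D_{\rm fd}}
\renewcommand{\mod}{\mathsf{mod}\,}
\newcommand{\per}{\mathsf{per}\,}
\newcommand{\add}{\mathsf{add}\,}
\newcommand{\thick}{\mathsf{thick}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
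\DeclareMathOperator{\Cok}{Cok}

\begin{document}

\title[Non-graded singularities]{Equivalences of Amiot--Guo--Keller and Buchweitz\\ for non-graded singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe singularity categories of Gorenstein singularities which need not admit a grading, by deforming a tilting object of a graded degeneration. For a filtered ring, the singularity category becomes an AGK category built from the Rees algebra. This covers every reduced Gorenstein curve singularity. For hypersurfaces $f+z^m+(\text{higher terms})$, an equivariant singularity category becomes that of a finite dimensional algebra. We obtain periodic symmetric algebras from all semi-quasi-homogeneous plane curves of positive $a$-invariant, and a symmetric algebra of dimension $294$ whose stable category lifts the Fukaya category of the cubic threefold.
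\end{abstract}
\maketitle

\section{Introduction}
The singularity category of a Gorenstein ring is a Verdier quotient, and one would like to compute it by finite dimensional linear algebra. The main tools are the equivalences of Buchweitz \cite{B}, Orlov \cite{O} and Amiot--Guo--Keller \cite{A,G}, which Iyama and Yang \cite{IY2} derived from a single theorem on torsion pairs. What connects these tools in practice is a grading. One finds a tilting object in the graded singularity category, and then forgets the grading to obtain a cluster category \cite{AIR,HI}. Most singularities, however, have no grading.

Our first goal is to replace the grading by a filtration. We show that a suitable tilting object for the associated graded ring lifts to a silting object for the Rees algebra, and that the singularity category of the original ring is the resulting AGK category (Theorem~\ref{A}). Our second goal is to reach finite dimensional algebras. For a hypersurface we stop the lifting at a finite order $m$, and identify the singularity category of the endomorphism algebra with that of an explicit hypersurface in one more variable (Theorem~\ref{B}). There are three applications.
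\begin{itemize}
\item The singularity category of any reduced Gorenstein curve singularity is an explicit full subcategory of a graded singularity category (Corollary~\ref{curves}).
\item In every dimension at least two there are non-quasi-homogeneous isolated singularities whose equivariant singularity categories are stable module categories of periodic algebras (Corollaries~\ref{plane} and~\ref{fermat}).
\item The mirror of the cubic threefold is the stable module category of a symmetric algebra with $16$ simple modules (Corollary~\ref{cubic}).
\end{itemize}
These results fall short of a description of all isolated Gorenstein singularities. Both theorems require a tilting object on the graded side, and the second concerns modules graded by a finite group.

\subsection{Preliminaries}
Throughout, $k$ is an algebraically closed field and $D=\Hom_k(-,k)$. Let $B$ be a commutative noetherian Gorenstein $k$-algebra of finite Krull dimension, graded by an abelian group $L$. By \cite{B}, we identify the stable category $\sCM^LB$ of graded maximal Cohen--Macaulay modules with the quotient of $\Db(\mathsf{mod}^LB)$ by the perfect complexes. We put $X(\lambda)_\mu=X_{\lambda+\mu}$. For $X,Y\in\sCM^LB$, the graded $B$-module
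\[\mathsf H(X,Y):=\bigoplus_{\lambda\in L}\Hom(X,Y(\lambda))\]
is finitely generated. Let $\mathfrak M$ be a homogeneous maximal ideal of height $e$ with residue field $k$, and write $\Ext^e_B(k,B)\simeq k(-\alpha)$. If $\mathsf H(X,X)$ is supported at $\mathfrak M$, then Auslander--Reiten duality gives a bifunctorial isomorphism
\begin{equation}\label{AR}
D\Hom(X,Y)\simeq\Hom(Y,X(\alpha)[e-1]).
\end{equation}
See \cite{AR,IT}. The proof uses only local duality at $\mathfrak M$, so the signs of the degrees play no role.

Let $B$ be positively graded with $B_0=k$, let $\cd=\sCM^LB$ and let $\rho\in L$. We call a tilting object $T\in\cd$ \emph{$\rho$-admissible} if $\Lambda=\End(T)$ has finite global dimension and $\Hom(T,T(\rho)[i])=0$ for all $i>0$. Then $\cd\simeq\Db(\mod\Lambda)$, and the standard aisle $\cd^{\le0}$ is the union of the subcategories $\add T*\cdots*\add T[\ell]$. Hence
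\begin{equation}\label{aisle}
\cd^{\le0}(\rho)\subset\cd^{\le0}.
\end{equation}

We use the following case of \cite[Definition 2.10]{IY2}. Let $\ct$ be a Hom-finite Krull--Schmidt triangulated category with a thick subcategory $\cs$, an autoequivalence $\Se$ preserving $\cs$, and a silting object $M$. Then $(\ct,\cs,\Se,\add M)$ is a \emph{relative Serre quadruple} if
\begin{itemize}
\item $D\Hom(X,Y)\simeq\Hom(Y,\Se X)$ bifunctorially for $X\in\cs$ and $Y\in\ct$;
\item $\ct=M[{<}0]^\perp*M[{\ge}0]^\perp$ is a t-structure, and $M[{\ge}0]^\perp\subset\cs$.
\end{itemize}
Its \emph{AGK category} is $\ct/\cs$. By \cite[Theorem 2.12]{IY2} and its proof, the quotient functor restricts to an equivalence
\begin{equation}\label{domain}
M[{\le}0]^\perp\cap{}^\perp(\Se M)[{\ge}0]\xrightarrow{\ \simeq\ }\ct/\cs.
\end{equation}

\subsection{Main results}
The first theorem has the following hypotheses.
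\begin{itemize}
\item[(F0)] $(R,\m)$ is a commutative complete noetherian local $k$-algebra with residue field $k$. It is filtered by ideals $R=F^0\supset F^1=\m\supset F^2\supset\cdots$ with $F^iF^j\subset F^{i+j}$ and $\bigcap_jF^j=0$.
\item[(F1)] $G=\bigoplus_jF^j/F^{j+1}$ is a finitely generated Gorenstein algebra of dimension $d$ and $a$-invariant $a$, with an isolated singularity.
\item[(F2)] $\sCM^\Z G$ has a $1$-admissible tilting object $T$.
\end{itemize}
Put $F^j=R$ for $j<0$, and consider the Rees algebra
\[\cR=\bigoplus_{j\in\Z}F^jz^{-j},\qquad \deg z=-1.\]
Thus $\cR/(z)=G$ and $\cR/(z-1)=R$. Let $\cs\subset\sCM^\Z\cR$ consist of the objects on which $z$ acts nilpotently.

\begin{theorem}\label{A}
Assume {\rm(F0)}, {\rm(F1)} and {\rm(F2)}. Then there is $M\in\sCM^\Z\cR$ with $M/zM\simeq T$, and any such $M$ has the following properties.
\begin{itemize}
\item[(a)] $(\sCM^\Z\cR,\cs,(a+1)[d],\add M)$ is a relative Serre quadruple with AGK category $\sCM R$.
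\item[(b)] Setting $z=1$ gives an equivalence from the full subcategory
\[\cz=\{X\mid\Hom(M,X[i])=0=\Hom(X,M(a+1)[d+i])\text{ for all }i\ge0\}\]
of $\sCM^\Z\cR$ to $\sCM R$.
\end{itemize}
\end{theorem}

For the second theorem, let $L$ be a finitely generated abelian group of rank one, with a non-zero homomorphism $\deg\colon L\to\Z$. Call $\lambda\in L$ positive if $\deg\lambda>0$. We assume the following.
\begin{itemize}
\item[(H0)] $S=k[x_1,\dots,x_n]$ is $L$-graded, with $x_i$ of positive degree $\vec x_i$. The Jacobian ideal of $f\in S_{\vec c}$ is primary to $(x_1,\dots,x_n)$.
\item[(H1)] $\rho\in L$ is positive, and $\cd=\sCM^LS/(f)$ has a $\rho$-admissible tilting object $T$.
\item[(H2)] $m\ge2$, and $g_b\in S_{\vec c+b\rho}$ for $b\ge1$, almost all of them zero.
\end{itemize}
On $\cd$ we have $[2]=(\vec c)$, and the Serre functor is $\Se_\cd=(-\sum\vec x_i)[n]$. Give $z$ the degree $-\rho$, and $u$ the degree $\vec p=\vec c+m\rho$. Put
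\[w=f+\sum_{b\ge1}z^bg_b,\qquad W=w+z^m,\qquad \widetilde W=w+uz^m.\]
Then $\widetilde W$ is homogeneous of degree $\vec c$, while $W$ is homogeneous for the finite group $\overline L=L/\Z\vec p$. For a dg algebra $A$, we write $\Dfd(A)$ for the derived category of dg modules with finite dimensional total cohomology.

\begin{theorem}\label{B}
Assume {\rm(H0)}, {\rm(H1)} and {\rm(H2)}.
\begin{itemize}
\item[(a)] There are a dg algebra $A$ with $\dim H^*(A)<\infty$ and $H^{>0}(A)=0$, and triangle equivalences
\[\sCM^LS[z,u]/(\widetilde W)\simeq\Dfd(A),\qquad\sCM^{\overline L}S[z]/(W)\simeq\Dfd(A)/\per A.\]
\item[(b)] Suppose $\Hom(T,T(j\rho)[i])=0$ for $i<0<j<m$. Then $A$ is quasi-isomorphic to a finite dimensional Iwanaga--Gorenstein algebra, also denoted by $A$, and
\[\sCM^{\overline L}S[z]/(W)\simeq\sCM A.\]
The algebra $A$ has a filtration with associated graded algebra $\bigoplus_{j=0}^{m-1}\Hom(T,T(j\rho))$. The group $K_0(\sCM A)$ is the cokernel of $\sum_{j=0}^{m-1}(j\rho)$ on $K_0(\cd)$.
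\item[(c)] Suppose $T((m-1)\rho)\simeq\Se_\cd T$. Then {\rm(b)} applies and $A$ is self-injective. It is also periodic: $\Omega^{2r}A\simeq A$ in the stable category of bimodules, where $r$ is the order of $\vec c$ in $\overline L$.
\item[(d)] Suppose $n$ is even and $(m-1)\rho+\sum\vec x_i=\frac n2\vec c$. Then {\rm(c)} applies and $A$ is symmetric.
\end{itemize}
\end{theorem}

The algebra $A$ is explicit. It is the endomorphism algebra of a matrix factorization of $w$ over $S[z]/(z^m)$ which lifts $T$.

Section~\ref{s:app} contains the applications, and Section~\ref{s:proof} the proofs of the two theorems.

We close with the relation to earlier work. For graded rings, descriptions of $\sCM R$ as a cluster category are due to Amiot--Iyama--Reiten \cite{AIR} and, in general form, to Hanihara--Iyama \cite{HI}. Without a grading, a non-commutative resolution presents $\sCM R$ as a quotient $\per\Gamma/\Dfd(\Gamma)$ \cite{TV,KY}, and reduced curves have such resolutions \cite{Le}. So for curves, the point of Theorem~\ref{A} is not that some presentation exists. It is that the ambient category is the graded singularity category of a commutative ring, with a degree shift as relative Serre functor. If all $g_b$ vanish, then the algebra in Theorem~\ref{B} is graded, and is of the kind studied in \cite{IO,CDIM}. Our lifting argument is that of Auslander--Ding--Solberg \cite{ADS}. The use of an extra variable $u$ as a cohomology operator follows Burke--Walker \cite{BW}, and similar homogenized potentials occur in work of Lekili--Ueda \cite{LU}.

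\section{Applications of main results}\label{s:app}

\subsection{Gorenstein curves}
Let $R$ be a singular, reduced, complete local Gorenstein $k$-algebra of dimension one with residue field $k$. Write its normalization as $\widetilde R=\prod_ik[[t_i]]$ and its conductor as $\prod_it_i^{c_i}k[[t_i]]$. All $c_i$ are positive. Recall that a reduced curve singularity is Gorenstein exactly when $\sum c_i=2\dim(\widetilde R/R)$ \cite[Chapter IV]{Se}.

Suppose that $c_1=1$. Then $\m=t_1k[[t_1]]\times\m'$, where $(R',\m')$ is the image of $R$ in the other branches. So $\End(\m)=k[[t_1]]\times\End(\m')$. As $R$ has colength one both in $\End(\m)$ and in $k[[t_1]]\times R'$, we get $\End(\m')=R'$. Hence $R'$ is regular and $R$ is a node. In this case put $a=0$ and $\deg t_i=1$.

In all other cases put $a=\operatorname{lcm}_i(c_i-1)$ and $\deg t_i=a/(c_i-1)$. Let $F^j\subset R$ consist of the elements whose terms all have degree at least $j$. For one branch this filtration gives the classical degeneration to a monomial curve \cite{Te}, and the weights for several branches appear in \cite{CY}.

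\begin{lemma}
This filtration satisfies {\rm(F0)} and {\rm(F1)}. The ring $G$ is reduced, with $a$-invariant $a$.
\end{lemma}

\begin{proof}
The node is clear, and so is (F0). The ring $G$ is a graded subalgebra of $\prod k[t_i]$ of codimension $\dim(\widetilde R/R)$. It is therefore reduced and finitely generated. The monomials of degree greater than $a$ are exactly the $t_i^e$ with $e\ge c_i$, and they lie in $R$ and in $G$.

If $t_i^{c_i-1}$ were the leading form of an element of $R$, then subtracting higher terms would give $t_i^{c_i-1}\in R$. This contradicts the definition of $c_i$. Thus $G$ and $R$ have the same conductor exponents, and $G$ is Gorenstein. Its $a$-invariant is the top degree of $(\prod k[t_i^{\pm1}])/G$, which is $a$.
\end{proof}

Let $G$ be any reduced, positively graded Gorenstein algebra of dimension one with $G_0=k$ and $a\ge0$. Let $K$ be its graded total quotient ring, and choose $p>0$ with $K(p)\simeq K$. Put $V_i=G(i)_{\ge0}$. Buchweitz--Iyama--Yamaura \cite[Theorem 1.4]{BIY} proved that $V=\bigoplus_{i=1}^{a+p}V_i$ is a tilting object of $\sCM^\Z G$ whose endomorphism algebra has finite global dimension.

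\begin{lemma}\label{V}
The tilting object $V$ is $1$-admissible.
\end{lemma}

\begin{proof}
For $i>a$ we have $V_i=K(i)_{\ge0}\simeq V_{i+p}$. So $V_i\in\add V$ for all $i\ge1$. The exact sequences
\[0\to V_1\to G(1)\to k(1)\to0,\qquad 0\to V_{i+1}\to V_i(1)\to G_i\otimes_kk(1)\to0\]
give $k(1)\simeq V_1[1]$, and then $V(1)\in\add V*\add V[1]$.
\end{proof}

Return to $R$. Let $M_i\subset\cR(i)$ be the submodule whose degree $j$ part is $F^{\max(i,i+j)}$. Then $z$ is regular on $M_i$ and $M_i/zM_i=V_i$. Theorem~\ref{A} now gives the following.

\begin{corollary}\label{curves}
Let $R$ be as above and $M=\bigoplus_{i=1}^{a+p}M_i$. Then $M$ is a silting object of $\sCM^\Z\cR$, and setting $z=1$ gives an equivalence
\[\{X\in\sCM^\Z\cR\mid\Hom(M,X[{\ge}0])=0=\Hom(X,M(a+1)[{\ge}1])\}\simeq\sCM R.\]
\end{corollary}

\begin{remark}
Assume (F0) and (F1) with $a=-1$ and $d\ge2$. The Serre functor of $\sCM^\Z G$ is $(-1)[d-1]$. So every tilting object whose endomorphism algebra has global dimension at most $d-1$ is $1$-admissible. Theorem~\ref{A} then gives a $d$-Calabi--Yau triple, and the image of $M$ in $\sCM R$ is $(d-1)$-cluster tilting by \cite[Theorem 5.8]{IY1}.
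\end{remark}

\subsection{Periodic algebras}
In the rest of this section $k$ has characteristic zero. The singularities in Theorem~\ref{B} usually have no positive grading.

\begin{lemma}\label{nonqh}
Let $b$ be minimal with $g_b\ne0$. If $b\le m-2$ and $g_b$ is not in the Jacobian ideal of $f$, then $W$ is not quasi-homogeneous in any formal coordinates.
\end{lemma}

\begin{proof}
Give $x_i$ the weight $\deg\vec x_i$ and $z$ the weight $\deg\vec c/m$. The leading form of $W$ is $W_0=f+z^m$, and the weight of $z^jg_j$ increases strictly with $j$. By Euler's identity, $W$ is congruent modulo its Jacobian ideal $(\partial W)$ to a series whose leading form is a non-zero multiple of $z^bg_b$.

The partial derivatives of $W_0$ form a regular sequence. So the leading form of any element of $(\partial W)$ lies in $(\partial f,z^{m-1})$. This ideal does not contain $z^bg_b$. Hence $W\notin(\partial W)$, whereas a quasi-homogeneous series lies in its Jacobian ideal.
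\end{proof}

\begin{corollary}\label{plane}
Let $f\in k[x,y]$ be reduced and weighted homogeneous of degree $c$, with $a=c-\deg x-\deg y\ge1$. Let $g_b$ be any polynomials of weighted degree $c+b$, almost all zero, and let $2\le m\le a+1$. Then there is a finite dimensional Iwanaga--Gorenstein algebra $A$ with
\[\sCM^{\Z/(c+m)}\,k[x,y,z]\big/\Big(f+\sum_bz^bg_b+z^m\Big)\simeq\sCM A.\]
For $m=a+1$, the algebra $A$ is symmetric and periodic, and the right hand side is $\underline{\mathsf{mod}}\,A$.
\end{corollary}

\begin{proof}
Take $L=\Z$, $\rho=1$ and $T=V$, using Lemma~\ref{V}. As $\Se_\cd=(a)$, we have
\[\Hom(V,V(j)[i])\simeq D\Hom(V,V(a-j)[-i]).\]
This vanishes for $i<0$ and $j\le a$ by \eqref{aisle}. So Theorem~\ref{B}(b) applies. If $m=a+1$, then so does Theorem~\ref{B}(d).
\end{proof}

For example, the $\Z/9$-graded singularity category of the non-quasi-homogeneous surface $x^5+y^5+z^4+zx^3y^3=0$ is the stable category of a periodic symmetric algebra.

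For higher dimensions we use Brieskorn--Pham polynomials $f=\sum x_i^{h_i}$. They are graded by the group $L$ with generators $\vec x_i$, $\vec c$ and relations $h_i\vec x_i=\vec c$. We recall the following facts (see \cite{FU}). For one variable, $\cd$ is the bounded derived category of a quiver of type $A_{h-1}$, and $(\vec x)=\tau^{-1}$. Tensor products of matrix factorizations in disjoint sets of variables satisfy the K\"unneth formula, and a tensor product of tilting objects is tilting.

\begin{corollary}\label{fermat}
For $n\ge2$ and $\ell\ge3$, the polynomial
\[W=x_1^{2\ell}+\dots+x_n^{2\ell}+z^\ell+z(x_1x_2)^\ell x_1\cdots x_n\]
is not quasi-homogeneous, and $\sCM^{\overline L}S[z]/(W)\simeq\underline{\mathsf{mod}}\,A$ for a periodic self-injective algebra $A$. Here $m=\ell$ and $\rho=\sum\vec x_i+\ell(\vec x_1+\vec x_2)-\vec c$.
\end{corollary}

\begin{proof}
Let $H$ be the tilting object in type $A_{2\ell-1}$ given by a slice invariant under the diagram involution. Then $\tau^{-\ell}H\simeq H[1]$, so $\tau^{-(\ell-1)}H$ is the image of $H$ under the Serre functor. For $T=H^{\otimes n}$ we get $T(j\rho)\simeq(\tau^{-j}H)^{\otimes n}$. Thus $T$ is $\rho$-admissible and $T((\ell-1)\rho)\simeq\Se_\cd T$. Apply Theorem~\ref{B}(c) and Lemma~\ref{nonqh}.
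\end{proof}

\subsection{Cubic hypersurfaces}
Let $n\ge4$, and take
\[f=x_1^3+\dots+x_n^3,\qquad m=3,\qquad\rho=\textstyle\sum\vec x_i-\vec c,\qquad g_1=-x_1\cdots x_n.\]
Then $\vec p=(n-2)\vec c$, and $W=\sum x_i^3+z^3-zx_1\cdots x_n$. It is not quasi-homogeneous by Lemma~\ref{nonqh}.

\begin{corollary}\label{cubic}
For every $n\ge4$, Theorem~{\rm\ref{B}(a)} applies to $W$. For $n=4$ we have
\[\sCM^{\overline L}S[z]/(W)\simeq\underline{\mathsf{mod}}\,A,\]
where $A$ is a symmetric algebra of dimension $294$ with $16$ simple modules and $\Omega^4A\simeq A$ in the stable category of bimodules. The Grothendieck group of this category is $\Z^{10}\oplus\Z/3$.
\end{corollary}

\begin{proof}
The category of $x^3+y^3$ is the derived category of $kA_2\otimes kA_2$, hence of a quiver of type $D_4$. The formula for the Serre functor gives $(\vec x+\vec y)=\tau^{-1}[1]$. Let $H$ be the tilting object given by the three-subspace orientation. Let $T$ be the tensor product of $\lfloor n/2\rfloor$ copies of $H$ and, for odd $n$, of one slice of type $A_2$. Then $T(\rho)$ is obtained by applying $\tau^{-1}$ to every factor and shifting by $\lfloor n/2\rfloor-2\ge0$. So $T$ is $\rho$-admissible.

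Let $n=4$. Then $2\rho+\sum\vec x_i=2\vec c=\vec p$, so Theorem~\ref{B}(d) applies with $r=2$. The spaces $\Hom(H,\tau^{-j}H)$ for $j=0,1,2$ have dimensions $7,14,7$. Hence $\dim A=7^2+14^2+7^2=294$.

The shift $(\rho)$ generates an action of the cyclic group $C_3$ on $K_0(\cd)$, and $K_0(\cd)\simeq I^{\otimes4}$ for the augmentation ideal $I\subset\Z C_3$. This lattice has rank $16$, and its invariants have rank $6$. So the cokernel of the norm has rank $10$. Its torsion subgroup is the Tate cohomology group $\widehat H^0(C_3,I^{\otimes4})\simeq\widehat H^{-4}(C_3,\Z)\simeq\Z/3$.
\end{proof}

Let $k=\mathbb C$, and let $X\subset\mathbb P^n$ be a smooth cubic. Sheridan \cite{Sh} proved that the summand of the split-closed derived monotone Fukaya category of $X$ at the eigenvalue $0$ is the idempotent completion of the $\Z/2$-graded category of matrix factorizations of $W$, graded by $\overline L/\Z\vec c$. Passing from $\overline L$ to $\overline L/\Z\vec c$ amounts to taking the orbit category by $[2]$. Thus, for the cubic threefold, this Fukaya category is split-generated by a full subcategory equivalent to $(\underline{\mathsf{mod}}\,A)/\Omega^2$.

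\section{Proof of main results}\label{s:proof}
Both proofs use the following standard fact.

\begin{lemma}\label{loc}
Let $B$ be as in the preliminaries, and let $y\in B$ be homogeneous of degree $\lambda$ of infinite order. Let $\cs\subset\sCM^LB$ consist of the objects on which $y$ acts nilpotently. Then $\cs$ is thick, and setting $y=1$ gives a triangle equivalence $(\sCM^LB)/\cs\simeq\sCM^{L/\Z\lambda}B/(y-1)$.
\end{lemma}

\begin{proof}
The target is $\sCM^LB[y^{-1}]$, and $\mathsf H$ commutes with localization. So $\cs$ is the kernel of the localization functor, and it contains the cone of each $y^j\colon X\to X(j\lambda)$. Every morphism in the target has the form $y^{-j}\varphi$, so the induced functor is full. If $\varphi$ becomes zero, then $y^j\varphi=0$ for some $j$, and $\varphi$ factors through an object of $\cs$. So the functor is faithful. It is dense because every finitely generated graded $B[y^{-1}]$-module is a localization of a finitely generated graded $B$-module.
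\end{proof}

\subsection{Proof of Theorem \ref{A}}
By Chevalley's lemma, each power of $\m$ contains some $F^j$. So $R$ is complete for the filtration, and $\cR$ is generated over $R[z]$ by lifts of finitely many generators of $G$. Thus $\cR$ is noetherian. It has a unique maximal homogeneous ideal $\mathfrak M$, which contains $z$. Since $\cR/(z)=G$, the ring $\cR$ is Gorenstein, $\mathfrak M$ has height $d+1$, and $\Ext^{d+1}_\cR(k,\cR)\simeq k(-a-1)$.

Put $\ct=\sCM^\Z\cR$ and $\cd=\sCM^\Z G$. Graded endomorphism rings of finitely generated $\cR$-modules are finite over $R$, so $\ct$ is Krull--Schmidt. Reduction $X\mapsto\overline X=X/zX$ is left adjoint to restriction $i_*\colon\cd\to\ct$. The triangle $Y(1)\xrightarrow zY\to i_*\overline Y\to Y(1)[1]$ gives exact sequences
\begin{equation}\label{les}
\Hom(X,Y(1))\xrightarrow z\Hom(X,Y)\to\Hom(\overline X,\overline Y)\to\Hom(X,Y(1)[1]).
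\end{equation}

\begin{lemma}\label{finite}
For $X,Y\in\ct$, the spaces $\Hom(X,Y(j))$ are finite dimensional and vanish for $j\gg0$. If $\Hom(\overline X,\overline Y(j))=0$ for all $j\ge0$, then $\Hom(X,Y)=0$.
\end{lemma}

\begin{proof}
Let $H=\mathsf H(X,Y)$. By \eqref{les}, $H/zH$ embeds in $\mathsf H(\overline X,\overline Y)$, which is finite dimensional by (F1). Choose generators $h_i$ of $H$ of degrees $e_i$. For $j\gg0$ and all $N\ge0$ we have
\[H_j=z^NH_{j+N}=\sum_iF^{j+N-e_i}z^{e_i-j}h_i.\]
By the lemmas of Chevalley and Artin--Rees, $F^{j+N-e_i}\subset\m F^{j-e_i}$ for $N\gg0$. So $H_j=\m H_j$, and $H_j=0$ by Nakayama's lemma. The other assertions follow from \eqref{les} by descending induction on $j$.
\end{proof}

In particular $\overline X=0$ implies $X=0$. Moreover $\mathsf H(X,X)$ has finite length for $X\in\cs$. So \eqref{AR} gives the required duality, with $\Se=(a+1)[d]$.

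\begin{lemma}\label{lift}
There is $M\in\ct$ with $\overline M\simeq T$.
\end{lemma}

\begin{proof}
Represent $T$ by a maximal Cohen--Macaulay module, and take a graded free resolution $(E,\partial)$. Lift it to a sequence $\widetilde E$ of graded free $\cR$-modules with maps $\delta$. Suppose $\delta^2=z^j\theta$ with $j\ge1$. Then $\theta$ commutes with $\delta$, so its reduction is a cocycle. Its class lies in
\[\Ext^2_G(T,T(j))_0=\Hom_\cd(T,T(j)[2]),\]
which is zero by \eqref{aisle}. Write the reduction of $\theta$ as $\partial\eta+\eta\partial$. Subtracting a lift of $z^j\eta$ from $\delta$ makes $\delta^2$ divisible by $z^{j+1}$.

These corrections converge, as $R$ is complete for the filtration. We obtain a complex $\widetilde E$ with $\widetilde E/z\widetilde E=E$. Since $H_1(E)=0$, the element $z$ is regular on $M=H_0(\widetilde E)$. Also $M/zM=T$, so $M$ is maximal Cohen--Macaulay.
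\end{proof}

Fix such an $M$, and put $\ct^{\le0}=\{X\mid\overline X\in\cd^{\le0}\}$. This class is stable under $(1)$ by \eqref{aisle}. For $X\in\ct^{\le0}$, Lemma~\ref{finite} and \eqref{les} show that
\begin{equation}\label{surj}
\Hom(M,X[{>}0])=0,\quad\text{and}\quad\Hom(M,X)\to\Hom(T,\overline X)\text{ is surjective.}
\end{equation}

\begin{lemma}\label{silting}
The object $M$ is silting, and $\ct^{\le0}=M[{<}0]^\perp=\bigcup_\ell\add M*\cdots*\add M[\ell]$.
\end{lemma}

\begin{proof}
The surjection $\End(M)\to\End(T)$ has nilpotent kernel, by \eqref{les} and Lemma~\ref{finite}. So every object of $\add T$ is the reduction of an object of $\add M$.

Suppose $\overline X\in\add T*\cdots*\add T[\ell]$. Choose $T_0\to\overline X$ with $T_0\in\add T$ and with cone in $\add T[1]*\cdots*\add T[\ell]$, the cone being zero if $\ell=0$. By \eqref{surj} this map lifts to $M_0\to X$ with $M_0\in\add M$. Induction on $\ell$, applied to the cone of the lift, gives $X\in\add M*\cdots*\add M[\ell]$. The converse is clear. Every object has a shift in $\ct^{\le0}$, so $M$ is silting.

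If $X\notin\ct^{\le0}$, let $t>0$ be the top degree of the cohomology of $\overline X$. Applying \eqref{surj} to $X[t]$ gives $\Hom(M,X[t])\ne0$. Hence $\ct^{\le0}=M[{<}0]^\perp$.
\end{proof}

It remains to construct the t-structure. Let $X\notin\ct^{\le0}$, let $t>0$ be as above, and put $Y=H^t(\overline X)\in\mod\Lambda$. The groups $\Hom(M,i_*Y[i])=\Hom(T,Y[i])$ vanish for $i\ne0$. By \eqref{surj}, the composition
\[X\to i_*\overline X\to i_*Y[-t]\]
induces a non-zero surjection on $\Hom(M,-[t])$. Its cocone $X'$ therefore satisfies $\Hom(M,X'[i])=0$ for $i>t$, and $\dim\Hom(M,X'[t])<\dim\Hom(M,X[t])$.

After finitely many such steps we obtain a triangle $X''\to X\to Z\to X''[1]$. Here $X''\in\ct^{\le0}$, and $Z$ is an iterated extension of objects $i_*Y[-t]$ with $Y\in\mod\Lambda$ and $t>0$. Thus $Z\in\cs\cap M[{\ge}0]^\perp$. By Lemma~\ref{silting} we have $\Hom(\ct^{\le0},M[{\ge}0]^\perp)=0$, so this is a t-structure. If $X\in M[{\ge}0]^\perp$, then $X''\to X$ is zero, so $X$ is a summand of $Z$ and lies in $\cs$.

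Together with Lemma~\ref{loc} for $y=z$, this proves (a). Part (b) is \eqref{domain}.\qed

\subsection{Proof of Theorem \ref{B}}
A \emph{factorization} of an element $v$ of degree $\vec c$ is a sequence of graded modules $X^i$ with $X^{i+2}=X^i(\vec c)$, together with maps $d\colon X^i\to X^{i+1}$ which respect this identification and satisfy $d^2=v$. Two factorizations of $v$ have a complex of morphisms $\Hom^\bullet(X,Y)$. Over a polynomial ring, the factorizations with finitely generated projective terms form a homotopy category $\MF^L(v)$. It is equivalent to the graded singularity category of $v$ via $X\mapsto\Cok(X^{-1}\to X^0)$; see \cite{B,O}.

Put $Q=S[z,u]$, $\cd=\MF^L(f)$ and $\ct=\MF^L(\widetilde W)$. Let $\cs\subset\ct$ consist of the objects on which $u$ acts nilpotently. Differentiating $d^2=\widetilde W$ shows that the ideal
\[\mathfrak a=(\partial\widetilde W/\partial x_1,\dots,\partial\widetilde W/\partial x_n,\ \partial\widetilde W/\partial u)\]
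acts as zero on $\ct$. Since $\partial\widetilde W/\partial u=z^m$, its radical is $(x_1,\dots,x_n,z)$. Hence $\mathsf H(X,Y)$ is finite dimensional and supported at the origin whenever $X\in\cs$. By \eqref{AR}, the relative Serre functor on $\cs$ is
\begin{equation}\label{serre}
\Se=\big(-\textstyle\sum\vec x_i+\rho-\vec p\,\big)[n+2]=\big(-\sum\vec x_i-(m-1)\rho\big)[n].
\end{equation}

We use the following construction twice. Let $E$ be a sequence of graded projective $Q$-modules as above, with a map $\delta$ of degree one. Let $0\ne y\in Q_{-\lambda}$, and let $\eta\colon E\to E(\vec c+\lambda)$ commute with $\delta$ and satisfy $\delta^2+y\eta=\widetilde W$. Then
\[K(E)^i=E^i\oplus E^{i+1}(\lambda),\qquad(e,e')\mapsto(\delta e+ye',\ \eta e-\delta e')\]
is a factorization of $\widetilde W$. The projection $\pi\colon K(E)\to E/yE$ onto the first component is a surjective morphism of factorizations. Its kernel is contracted by $(ye,e')\mapsto(0,e)$. So for $X\in\ct$ we have a surjective quasi-isomorphism
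\begin{equation}\label{pi}
\pi_*\colon\Hom^\bullet(X,K(E))\to\Hom^\bullet(X,E/yE).
\end{equation}

First take $E=Y\otimes_SQ$ for $Y\in\cd$, with $y=z$ and $\eta=(\widetilde W-f)/z$. This defines a triangle functor $J\colon\cd\to\ct$ commuting with degree shifts, and a map $\pi\colon JY\to Y[u]:=Y\otimes_kk[u]$.

\begin{lemma}\label{tstr}
The category $\ct$ has a bounded t-structure whose heart is the extension closure of $J(\mod\Lambda)$. Its aisle $\ct^{\le0}$ is stable under $(\rho)$.
\end{lemma}

\begin{proof}
We first show $\ct=\thick J(\cd)$. The exact functor $N\mapsto N[u]$ from $S/(f)$-modules to $Q/(\widetilde W)$-modules, with $z$ acting as zero, preserves perfect complexes. Taking cokernels in $\pi$ shows that the induced functor on singularity categories agrees with $J$ on objects. So the essential image of $J$ contains all $k[u](\lambda)$.

Let $X\in\ct$, viewed in the singularity category. As $\mathfrak a$ acts as zero, $X$ is a summand of its tensor product with the Koszul complex on the generators of $\mathfrak a$. The cohomology of that complex is killed by a power of $(x_1,\dots,x_n,z)$. It is therefore filtered by finitely generated graded $k[u]$-modules, and $X\in\thick J(\cd)$.

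Now let $Y,Y'\in\mod\Lambda$. The complex $\Hom^\bullet(JY,Y'[u])$ computes $\Hom(JY,JY'[i])$ by \eqref{pi}. It has a subcomplex and a corresponding quotient whose $i$-th cohomology groups are
\[\bigoplus_{s\ge0}\Hom(Y(s\vec p),Y'[i])\quad\text{and}\quad\bigoplus_{s\ge0}\Hom(Y(\rho+s\vec p),Y'[i-1]).\]
Since $(\vec p)=(m\rho)[2]$, both $Y(s\vec p)$ and $Y(\rho+s\vec p)$ lie in $\cd^{\le-2s}$ by \eqref{aisle}. So $J$ induces bijections $\Hom(Y,Y'[i])\simeq\Hom(JY,JY'[i])$ for all $i\le0$.

Thus the images of the simple $\Lambda$-modules have no negative extensions, are pairwise orthogonal, and have endomorphism ring $k$. The triangulated subcategory they generate therefore has a bounded t-structure whose heart is their extension closure (see \cite{KoY}). It is idempotent complete by \cite{LC}, so it is thick and equals $\ct$. Finally, $\ct^{\le0}$ is the extension closure of $J(\cd^{\le0})$, so it is stable under $(\rho)$.
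\end{proof}

Next we lift $T$. By \eqref{aisle} we have $\Hom(T,T(j\rho)[2])=0$ for $j\ge1$. Apply the correction procedure of Lemma~\ref{lift} to $\delta^2-w$, for $j=1,\dots,m-1$. It yields a map $\delta$ of degree one on $T\otimes_SS[z]$, lifting the differential of $T$, with
\[\delta^2=w-z^mh.\]
Here $h$ is $S[z]$-linear of degree $\vec p$, and it commutes with $\delta$. Let $\widetilde T$ be the resulting factorization of $w$ over $S[z]/(z^m)$, and define
\[A=\Hom^\bullet(\widetilde T,\widetilde T).\]
The dg ideals $z^jA$ filter $A$, with subquotients $\Hom^\bullet(T,T(j\rho))$ for $0\le j<m$. Hence $H^*(A)$ is finite dimensional and $H^{>0}(A)=0$.

Now take $E=T\otimes_SQ$, with this $\delta$, $y=z^m$ and $\eta=u+h$. We obtain $P=K(E)\in\ct$ and $\pi\colon P\to\widetilde T[u]$.

\begin{lemma}\label{P}
For every factorization $Y$ of $w$ by $S[z]/(z^m)$-modules, composition with $\pi$ is a quasi-isomorphism $\Hom^\bullet(\widetilde T,Y)\to\Hom^\bullet(P,Y[u])$. Consequently $\Hom(P,JY[i])\simeq\Hom(T,Y[i])$ for $Y\in\cd$, and the dg algebra $\Gamma=\Hom^\bullet(P,P)$ is quasi-isomorphic to $A$.
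\end{lemma}

\begin{proof}
As $z^m$ kills $Y$, the complex $\Hom^\bullet(P,Y[u])$ is the cone of the map
\[\Hom^\bullet(E(\vec p),Y[u])\to\Hom^\bullet(E,Y[u]),\qquad\varphi\mapsto\varphi(u+h).\]
The elements of both sides are polynomials in $u$, and $u+h$ is monic. So this map is injective, and its image is a complement of the subcomplex $\Hom^\bullet(\widetilde T,Y)$ of constant polynomials. This proves the first assertion. The second follows from \eqref{pi}.

For the third, consider the dg algebra of pairs $(\varphi,\psi)\in\Gamma\times A$ with $\pi\varphi=\psi\pi$. It is the fibre product of the two quasi-isomorphisms $\Gamma\to\Hom^\bullet(P,\widetilde T[u])\leftarrow A$, of which the first is surjective. So both of its projections are quasi-isomorphisms.
\end{proof}

\begin{lemma}\label{equiv}
The functor $\Phi=\Hom^\bullet(P,-)$ is an equivalence $\ct\to\Dfd(\Gamma)$, and it sends $\cs$ onto $\per\Gamma$.
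\end{lemma}

\begin{proof}
By Lemma~\ref{P}, $\Phi$ sends non-zero objects of the heart to non-zero finite dimensional modules in degree zero. So $\Phi$ is t-exact, and $X\in\ct^{\le0}$ if and only if $H^{>0}(\Phi X)=0$. In particular $P\in\ct^{\le0}$.

For $X\in\ct^{\le0}$, a map $P^{\oplus s}\to X$ which is surjective on $H^0\Phi$ has its cone in $\ct^{\le-1}$. Iterating, we find for any $X\in\ct$ and any $N$ a triangle
\begin{equation}\label{approx}
P_N\to X\to X_N\to P_N[1],\qquad P_N\in\thick P,\quad X_N\in\ct^{\le-N}.
\end{equation}
Fix $Y\in\ct$ and take $N\gg0$. The two t-structures give $\Hom(X,Y)\simeq\Hom(P_N,Y)$ and $\Hom(\Phi X,\Phi Y)\simeq\Hom(\Phi P_N,\Phi Y)$. The right hand sides agree because $P_N\in\thick P$. So $\Phi$ is fully faithful. The image of the heart contains $H^0(\Gamma)=\Phi(H^0P)$ and is closed under cokernels. It is therefore $\mod H^0(\Gamma)$, and $\Phi$ is dense.

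It remains to show $\cs=\thick P$. Since $P(\vec p)=P(m\rho)[2]$ lies in $\ct^{\le-2}$, the map $u\colon P\to P(\vec p)$ is zero. So $P\in\cs$. Conversely, let $X\in\cs$. For each $Y$, the spaces $\mathsf H(X,Y)$ and $\mathsf H(X,Y[1])$ are finite dimensional. As $[2]=(\vec c)$, this gives $\Hom(X,Y[i])=0$ for $i\gg0$. Applying this to the finitely many simple objects of the heart, we get $\Hom(X,\ct^{\le-N})=0$ for $N\gg0$. By \eqref{approx}, $X$ is then a summand of $P_N$.
\end{proof}

We can now prove the four assertions.

(a) Combine Lemmas~\ref{P} and~\ref{equiv} with Lemma~\ref{loc} for $y=u$.

(b) The subquotients of the filtration $z^jA$ have cohomology only in degree zero. So $A$ is quasi-isomorphic to $H^0(A)$, whose associated graded algebra is as stated. We replace $A$ by $H^0(A)$. By \eqref{serre}, $\Phi(\Se P)\simeq DA$. Since $\Se$ is an autoequivalence of $\cs$, we get $\thick DA=\per A$, so $A$ is Iwanaga--Gorenstein. Buchweitz's equivalence \cite{B}, \cite[Corollary 2.3]{IY2} identifies $\Dfd(A)/\per A$ with $\sCM A$.

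The algebra $\Lambda$ is the quotient of $A$ by a nilpotent ideal, so $K_0(\mod A)=K_0(\cd)$. The projective $A$-module attached to an indecomposable summand $T'$ of $T$ has class $\sum_{j<m}[T'(j\rho)]$. This gives the formula for $K_0$.

(c) For $0\le j<m$, Serre duality in $\cd$ gives
\[\Hom(T,T(j\rho)[i])\simeq D\Hom(T,T((m-1-j)\rho)[-i]).\]
For $i<0$ this vanishes by \eqref{aisle}, so (b) applies. For $i=0$ it says that the associated graded algebra of $A$ is Frobenius, with a form supported in degree $m-1$. Any linear extension of this form from the last term of the filtration to $A$ is again non-degenerate. So $A$ is self-injective.

Write $r\vec c=s\vec p$ with $s>0$. Then $u^s$ is a central cocycle of degree $2r$ in $\Gamma$. It defines a morphism $A\to A[2r]$ in the derived category of bimodules. Let $C$ be its cone. For $X\in\ct$, the complex $\Phi X\otimes^{\mathbf L}_AC$ is the image of the cone of $u^s$ on $X$, so it is perfect by Lemma~\ref{equiv}. Hence $U\otimes^{\mathbf L}_AC\otimes^{\mathbf L}_AU'$ has bounded cohomology for all simple right modules $U$ and simple left modules $U'$. As $k$ is algebraically closed, every simple bimodule has the form $U'\otimes_kU$. So $C$ is a perfect complex of bimodules, and $\Omega^{2r}A\simeq A$ stably.

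(d) The hypothesis says that $\Se_\cd=((m-1)\rho)$, so (c) applies. By \eqref{serre} it also says that $\Se$ is the identity. The bifunctorial isomorphism $D\End(P)\simeq\End(P)$ then shows that $A$ is symmetric.\qed

\end{document}
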